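\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sc}{Sc}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\Imm}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\A}{\mathcal A}
\renewcommand{\qedsymbol}{$\blacksquare$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Ascension of eigenfunctions: a discrete Egorov theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Apply $[Bs]$ Maa\ss{} raising operators to a Laplace eigenfunction of frequency $s$ on a compact hyperbolic surface. Dubashinskiy showed, by WKB analysis on hyperbolic cylinders, that the semiclassical measure is then shifted sideways by the distance $\ln(B+\sqrt{B^2+1})$. We derive this from a single commutator. One raising acts on observables as a time step of length $1/s$ for a classical Hamiltonian, and this Hamiltonian is the angle of the velocity. The calculation also corrects the side of the shift in the printed statement. We add a short proof of quantum unique ergodicity for infinite ascension.
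\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

Let $X=\Gamma\backslash\HH$ be a closed connected oriented hyperbolic surface. Here $\HH=\{z=x+iy\colon y>0\}$ carries the area $d\A=y^{-2}dx\,dy$ and the Laplacian $\Delta=y^2(\partial_x^2+\partial_y^2)$. For $s>0$, let $u_0=u_0^{(s)}$ be a real or complex eigenfunction, with $-\Delta u_0=s^2u_0$ and $\int_X|u_0|^2\,d\A=1$.

The Quantum Unique Ergodicity (QUE) conjecture of Rudnick and Sarnak \cite{RS} predicts that these functions equidistribute in phase space as $s\to\infty$. It is known for Hecke eigenfunctions on arithmetic surfaces \cite{Li06} and is open in general.

In \cite{Dub}, Dubashinskiy studied how the phase space distribution of $u_0$ changes under a long chain of raising operators, a process he called \emph{ascension}. The aim of this note is to prove his two main theorems directly.

\subsection*{Main results}

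For $\gamma\in\Gamma$ put $j_\gamma=|\gamma'|/\gamma'$. This is the usual factor $(cz+d)/(c\bar z+d)$. A \emph{$\tau$-form}, $\tau\in\mathbb Z$, is a smooth function $u$ on $\HH$ with $u\circ\gamma=j_\gamma^\tau u$ for all $\gamma\in\Gamma$. Set
\[
K_\tau=iy\partial_x+y\partial_y+\tau,\qquad
D^\tau=-\Delta+2i\tau y\partial_x,\qquad
\lambda_\tau=\sqrt{s^2+\tau(\tau+1)},
\]
and define $u_\tau=u_\tau^{(s)}$ recursively by
\begin{equation}\label{eq:up}
K_\tau u_\tau=\lambda_\tau u_{\tau+1},\qquad \tau=0,1,2,\dots
\end{equation}
We index by the degree, so the function called $u_B$ in \cite{Dub} is our $u_{[Bs]}$. The following properties of the raising operators $K_\tau$ are classical.

\begin{proposition}[see \cite{Fay}]\label{prop:maass}
Each $u_\tau$ is a $\tau$-form with $D^\tau u_\tau=s^2u_\tau$ and $\int_X|u_\tau|^2\,d\A=1$.
\end{proposition}

In particular, on any compact subset of $\HH$ the $L^2$-norms of $u_\tau^{(s)}$ are bounded independently of $s$ and $\tau$.

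Let $\langle\cdot,\cdot\rangle$ be the scalar product of $L^2(\HH,d\A)$. A measure $\bar\mu$ on $T^*\HH$ is the \emph{semiclassical measure} of a sequence $\{(v_n,\hbar_n)\}$, $\hbar_n\to0$, if
\[
\langle\Op_{\hbar_n}(a)v_n,v_n\rangle\to\int a\,d\bar\mu\qquad\text{for all }a\in C_0^\infty(T^*\HH).
\]
The quantization $\Op_\hbar$ is recalled in Subsection \ref{sub:quant}. For a particle in a magnetic field of intensity $b$, momenta are converted to velocities by the map
\[
\phi_b\colon T^*\HH\to T\HH,\qquad \phi_b(x,y,\xi_1,\xi_2)=(x,\,y,\,y^2\xi_1-by,\,y^2\xi_2).
\]

Write $h^0_t$ for the geodesic flow, $\mathcal R_\alpha$ for the counterclockwise rotation of tangent vectors by $\alpha$, and $\Sc_c$ for their multiplication by $c$. On the unit tangent bundle $S_1\HH$ define
\begin{equation}\label{eq:T}
\mathcal T_B=\Sc_{\sqrt{B^2+1}}\circ\,\mathcal R_{-\pi/2}\circ h^0_{\arsinh B}\circ\mathcal R_{\pi/2},
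\qquad \arsinh B=\ln\big(B+\sqrt{B^2+1}\big).
\end{equation}
Thus $\mathcal T_B$ carries a vector to its left by the distance $\arsinh B$ and then stretches it.

\begin{theorem}[finite ascension]\label{th:finite}
Let $B\ge0$, and let $s\to\infty$ along a set $J$ such that $\{(u_0^{(s)},1/s)\}_{s\in J}$ has a semiclassical measure $\bar\mu^0$. Then $\{(u^{(s)}_{[Bs]},1/s)\}_{s\in J}$ has a semiclassical measure $\bar\mu^B$, and
\[
(\phi_B)_\sharp\bar\mu^B=(\mathcal T_B)_\sharp(\phi_0)_\sharp\bar\mu^0 .
\]
\end{theorem}

Since $\mathcal T_B$ commutes with orientation-preserving isometries, this is also an identity between measures on $TX$.

Theorem \ref{th:finite} is the first main theorem of \cite{Dub}, with one correction. There the two rotations in \eqref{eq:T} are printed in the opposite order, which gives a shift to the right. This is a sign slip. The map is meant to conjugate the geodesic flow to the magnetic flow, which only the left shift does, and the explicit formulas of \cite{Dub} also give the left shift. See Subsection \ref{sub:side}.

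The proof in \cite{Dub}, the only earlier one we know, expands $u_0$ into harmonics on cylindrical covers of $X$ and follows their WKB phases through the raisings. It then identifies the resulting transformation by means of Gaussian-beam-like test states, the quantum ergodicity theorem and the density of closed geodesics.

None of this is needed here. The operator $\hbar K_\tau$ has symbol $-re^{-i\theta}$, where $(r,\theta)$ are the polar coordinates of the velocity. A normalized raising therefore moves observables as a Schr\"odinger propagator with Hamiltonian $\theta$ would do in time $\hbar$ (Lemma \ref{lem:step}). The classical flow of $\theta$ is $\mathcal T_B$ (Lemma \ref{lem:flow}). It remains to add up the steps, and for this we imitate the textbook proof of Egorov's theorem \cite[Theorem 11.1]{Zw}, with a sum in place of the time integral.

The second main theorem of \cite{Dub} concerns degrees much larger than $s$. Let $\mu_L$ be the Liouville measure on $S_1\HH$, normalized to project to $\A$.

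\begin{theorem}[infinite ascension]\label{th:infinite}
If $s_n>0$ and $\tau_n/s_n\to\infty$, then $\{(u^{(s_n)}_{\tau_n},1/\tau_n)\}$ has the semiclassical measure $(\phi_1^{-1})_\sharp\mu_L/\A(X)$.
\end{theorem}

A result of this kind goes back to Zelditch \cite{Ze92}, and Charles and Lefeuvre \cite{CL} proved a quantitative version. Like these authors and \cite{Dub}, we reduce it to Furstenberg's theorem on the horocyclic flow. What we shorten is the passage from $\HH$ to $X$, which in \cite{Dub} is a computation with gauge transformations. Instead we read the angular Fourier coefficients of the limit measure from the products $u_{\tau+m}\bar u_\tau$. This device is borrowed from the microlocal lift of Zelditch and Wolpert \cite{Ze87,Wo}.

No statement of \cite{Dub} is used in the proofs. Theorem \ref{th:finite} needs only Proposition \ref{prop:maass} and the rules (Q1), (Q2) of Subsection \ref{sub:quant}.

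\section{Magnetic dynamics, classical and quantum}

\subsection{Velocity coordinates. The angle as a Hamiltonian}

Define $r=r_b$ and $\theta=\theta_b$ on $T^*\HH$ by
\[
re^{i\theta}=(y\xi_1-b)+iy\xi_2 .
\]
Then $\phi_b(z,\xi)$ is the vector $yre^{i\theta}$ at $z$. It has hyperbolic length $r$ and makes the angle $\theta$ with the $x$-axis. We use the bracket $\{f,g\}=\partial_\xi f\cdot\partial_zg-\partial_zf\cdot\partial_\xi g$, where $z$ is regarded as $(x,y)\in\R^2$. Where $r>0$, differentiation gives
\begin{equation}\label{eq:derivs}
\partial_\xi r=y(\cos\theta,\sin\theta),\quad
\partial_\xi\theta=\frac yr(-\sin\theta,\cos\theta),\quad
\partial_br=-\cos\theta,\quad
\partial_b\theta=\frac{\sin\theta}r,
\end{equation}
and
\begin{equation}\label{eq:bracket}
r\{\theta,r\}=\{r\sin\theta,r\cos\theta\}=\{y\xi_2,\,y\xi_1-b\}=y\xi_1=r\cos\theta+b.
\end{equation}

For fixed $b$, the \emph{magnetic Hamiltonian} $H_b=r_b^2/2$ thus generates the flow
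\begin{equation}\label{eq:magnetic}
\dot z=yre^{i\theta},\qquad \dot\theta=-r\cos\theta-b,\qquad \dot r=0 .
\end{equation}
For $b=0$ this is the geodesic flow. For $b>0$ its trajectories turn to the right with geodesic curvature $b/r$. For $b=r=1$ it is the horocyclic flow.

Now let $b\ge0$ play the role of time, and take $\theta_b$ as a time-dependent Hamiltonian. It is multivalued, but only its derivatives enter Hamilton's equations. Denote its flow from time $0$ to time $b$ by $\kappa_b$, and put
\[
\Omega_b=\{r_b>b\},\qquad \Sigma_b=\{r_b^2=b^2+1\}\subset\Omega_b .
\]

\begin{lemma}\label{lem:flow}
For every $b\ge0$, the map $\kappa_b$ is a diffeomorphism of $\Omega_0$ onto $\Omega_b$. It takes $\Sigma_0$ to $\Sigma_b$, and $\phi_b\circ\kappa_b=\mathcal T_b\circ\phi_0$ on $\Sigma_0$.
\end{lemma}

\begin{proof}
Along a trajectory, the derivative of a function $f$ is $\partial_bf+\{\theta,f\}$. By \eqref{eq:derivs} and \eqref{eq:bracket},
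\[
\frac{dz}{db}=\frac{ye^{i(\theta+\pi/2)}}r,\qquad
\frac{d\theta}{db}=\frac{\sin\theta}r=-\frac{\cos(\theta+\pi/2)}{r},\qquad
\frac{dr}{db}=\frac br .
\]
The last equation gives $r=\sqrt{r(0)^2+b^2}$. By \eqref{eq:magnetic}, the first two say that $(z,\theta+\pi/2)$ follows the geodesic flow at speed $1/r$. The distance covered is $\int_0^b db'/r=\arsinh(b/r(0))$. This description is invertible from $\{r(0)>0\}$ onto $\{r>b\}$, and for $r(0)=1$ it is \eqref{eq:T}.
\end{proof}

\subsection{Quantization}\label{sub:quant}

Let $S^m$ consist of the smooth functions $a$ on $T^*\HH$ that have compact support in $z$ and satisfy $|\partial_z^\alpha\partial_\xi^\beta a|\le C_{\alpha\beta}(1+|\xi|)^{m-|\beta|}$. Their standard quantization is
\[
\Op(a)u(z)=\Op_\hbar(a)u(z)=\frac1{(2\pi\hbar)^2}\iint e^{i(z-z')\cdot\xi/\hbar}a(z,\xi)\chi(z')u(z')\,dz'\,d\xi .
\]
Here $\chi\in C_0^\infty(\HH)$ equals $1$ near the $z$-support of $a$. Its choice affects the operator by $O(\hbar^\infty)$ only. In operator identities, $O(\hbar^l)$ denotes an operator of $L^2$-norm $O(\hbar^l)$ whose kernel is supported in a fixed compact subset of $\HH\times\HH$. We use two standard rules \cite[Chapters 4 and 9]{Zw}.

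\begin{itemize}
\item[(Q1)] If $a\in S^0$, then $\Op(a)=O(1)$ and $\Op(a)^*=\Op(\bar a)+O(\hbar)$.
\item[(Q2)] Let $P=\sum_{|\alpha|\le m}p_\alpha(z)(-i\hbar\partial)^\alpha$ have the symbol $p=\sum p_\alpha\xi^\alpha$, and let $a\in S^{-m}$. Then both $\Op(a)P$ and $P\Op(a)$ equal $\Op(ap)+O(\hbar)$, and
\[
[\Op(a),P]=\tfrac\hbar i\Op(\{a,p\})+O(\hbar^2).
\]
\end{itemize}
For a fixed $z$-support, the constants are controlled by finitely many seminorms of $a$ and of the $p_\alpha$.

With $b=\hbar\tau$, the operators $\hbar K_\tau$ and $\hbar^2D^\tau$ have exactly the symbols
\begin{equation}\label{eq:symbols}
k_b=b-y\xi_1+iy\xi_2=-r_be^{-i\theta_b}\qquad\text{and}\qquad r_b^2-b^2,
\end{equation}
respectively. From now on we write
\[
W_\tau(a)=\langle\Op(a)u_\tau,u_\tau\rangle .
\]
By (Q1) and the local $L^2$-bound, $W_\tau(a)=O(1)$, and $\Imm W_\tau(a)=O(\hbar)$ for real $a$. Both estimates are uniform in $s$ and $\tau$.

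\subsection{Semiclassical measures and their support}

The next lemma is the usual localization on the energy level.

\begin{lemma}\label{lem:shell}
Suppose that $\hbar\to0$, $\hbar\tau\to B$ and $\hbar s\to\sigma$. If $a\in S^0$ vanishes near the set $\{r_B^2=B^2+\sigma^2\}$, then $\|\Op(a)u_\tau\|_{L^2}\to0$. In particular, this set carries any semiclassical measure of $\{(u_\tau,\hbar)\}$.
\end{lemma}

\begin{proof}
The symbol $g=a/(r_B^2-B^2-\sigma^2)$ belongs to $S^{-2}$. With $b=\hbar\tau$, (Q2) and \eqref{eq:symbols} give
\[
0=\Op(g)\,\hbar^2(D^\tau-s^2)u_\tau=\Op\big(g\cdot(r_b^2-b^2-\hbar^2s^2)\big)u_\tau+O_{L^2}(\hbar).
\]
The symbol on the right tends to $a$ in $S^0$, so (Q1) applies.
\end{proof}

\section{Finite ascension}

In this section $B$ is fixed, $\hbar=1/s$ and $N=[Bs]$.

\subsection{One raising}

The formal adjoint of $K_\tau$ with respect to $\A$ is $K_\tau^*=iy\partial_x-y\partial_y+\tau+1$. Multiplying out gives $K_\tau^*K_\tau=D^\tau+\tau(\tau+1)$. Hence \eqref{eq:up} has the companion
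\begin{equation}\label{eq:down}
K_\tau^*u_{\tau+1}=\lambda_\tau u_\tau .
\end{equation}

\begin{lemma}\label{lem:step}
Let $b=\hbar\tau\in[0,B]$, and let $a\in C_0^\infty(T^*\HH)$ be such that $r_b\ge\delta>0$ on $\supp a$. Then
\[
W_{\tau+1}(a)=W_\tau\big(a+\hbar\{\theta_b,a\}+i\hbar\{\ln r_b,a\}\big)+O(\hbar^2).
\]
For fixed $\delta$, the remainder is uniform in $\tau$ and for $a$ in a bounded subset of $C_0^\infty(T^*\HH)$.
\end{lemma}

\begin{proof}
Put $P=\hbar K_\tau$. Its symbol $k_b=-r_be^{-i\theta_b}$ has modulus at least $\delta$ on $\supp a$, so we may define
\[
a'=\frac{\{a,k_b\}}{ik_b}=\frac1i\{a,\ln r_b-i\theta_b\}=\{\theta_b,a\}+i\{\ln r_b,a\}.
\]
By (Q2), $[\Op(a),P]=\hbar\Op(k_ba')+O(\hbar^2)=\hbar P\Op(a')+O(\hbar^2)$. That is,
\[
\Op(a)P=P\Op(a+\hbar a')+O(\hbar^2).
\]
Apply both sides to $u_\tau$ and take the scalar product with $u_{\tau+1}$. By \eqref{eq:up}, the left side gives $\hbar\lambda_\tau W_{\tau+1}(a)$. On the right we move $P$ to the second factor, which is legitimate because $\Op(a+\hbar a')u_\tau$ is smooth and compactly supported. By \eqref{eq:down}, we get $\hbar\lambda_\tau W_\tau(a+\hbar a')+O(\hbar^2)$. Finally, divide by $\hbar\lambda_\tau\ge1$.
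\end{proof}

\subsection{All the raisings: a discrete Egorov theorem}

\begin{proposition}\label{prop:egorov}
If $a\in C_0^\infty(\Omega_B)$, then $W_N(a)=W_0(a\circ\kappa_B)+O(\hbar)$.
\end{proposition}

\begin{proof}
We may assume that $a$ is real. For $0\le b\le B$ put $a_b=a\circ\kappa_B\circ\kappa_b^{-1}$ on $\Omega_b$, and $a_b=0$ elsewhere. By Lemma \ref{lem:flow}, this is a smooth compactly supported function on $[0,B]\times T^*\HH$, and $r_b$ is bounded away from zero on its support. It is constant along the trajectories of $\theta_b$, so
\begin{equation}\label{eq:transport}
\partial_ba_b+\{\theta_b,a_b\}=0 .
\end{equation}
Let $0\le\tau<N$ and $b=\hbar\tau$. Taylor's formula, followed by Lemma \ref{lem:step} and \eqref{eq:transport}, gives
\begin{align*}
W_{\tau+1}(a_{b+\hbar})&=W_{\tau+1}(a_b+\hbar\,\partial_ba_b)+O(\hbar^2)\\
&=W_\tau(a_b)+i\hbar\,W_\tau(\{\ln r_b,a_b\})+O(\hbar^2),
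\end{align*}
uniformly in $\tau$. The symbol $\{\ln r_b,a_b\}$ is real, so the middle term of the last line has real part $O(\hbar^2)$. Take real parts and sum over the $N\le B/\hbar$ values of $\tau$:
\[
\Ree W_N(a_{N\hbar})=\Ree W_0(a_0)+O(\hbar).
\]
The imaginary parts of $W_N(a_{N\hbar})$ and $W_0(a_0)$ are $O(\hbar)$ as well. It remains to note that $a_0=a\circ\kappa_B$, and that $a_{N\hbar}=a+O(\hbar)$ in $C_0^\infty$ because $|N\hbar-B|<\hbar$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:finite}]
Given $a\in C_0^\infty(T^*\HH)$, choose $\tilde a\in C_0^\infty(\Omega_B)$ equal to $a$ near $\Sigma_B$. By Lemma \ref{lem:shell} with $\sigma=1$ and Proposition \ref{prop:egorov}, as $s\to\infty$ along $J$,
\[
W_N(a)=W_N(\tilde a)+o(1)=W_0(\tilde a\circ\kappa_B)+o(1)\longrightarrow\int\tilde a\circ\kappa_B\,d\bar\mu^0 .
\]
By Lemma \ref{lem:shell} again, $\bar\mu^0$ is carried by $\Sigma_0$, where $\tilde a\circ\kappa_B=a\circ\kappa_B$. So $\bar\mu^B$ exists and equals $(\kappa_B)_\sharp\bar\mu^0$. By Lemma \ref{lem:flow}, this is the asserted formula.
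\end{proof}

\subsection{The side of the shift}\label{sub:side}

This subsection is not used in the proofs. It explains, for $B>0$, why the formula printed in \cite{Dub} must be read as \eqref{eq:T}.

First, the left and right shifts of the upward geodesic $z=ie^t$ are the rays $z=e^t(\mp B+i)/\sqrt{B^2+1}$. On them $\theta$ is constant and $r\cos\theta=\mp B$. By \eqref{eq:magnetic}, only the left ray is a trajectory of $H_B$.

Second, the proof in \cite[Section 3]{Dub} produces an explicit map $G$ in cylindrical coordinates $(\beta,\sigma,\eta)$. The point $(0,0,0)$ is the unit vector at $z=i$ pointing along the $x$-axis. The formulas there give $G(0,0,0)=(0,\ln(B+\sqrt{B^2+1}),0)$. The base point thus moves upward, which is to the left of the vector.

Third, the formula with the right shift is true for a given $J$ exactly when $\nu=(\phi_0)_\sharp\bar\mu^0$ is a multiple of $\mu_L$, so taken literally it would assert QUE. Indeed, let $t=\arsinh B$. By Theorem \ref{th:finite}, that formula holds if and only if $\nu$ is invariant under the left shift by $2t$, as $\mu_L$ is. Suppose that $\nu$ has this invariance, and consider its stabilizer in $\mathrm{PSL}_2(\R)\simeq S_1\HH$ under right translations. The Lie algebra of the stabilizer contains the geodesic vector field $Z$, as for any semiclassical measure of eigenfunctions. It therefore also contains the image $\cosh(2t)Z\pm\sinh(2t)\partial_\theta$ of $Z$ under the shift. These two fields generate $\mathfrak{sl}_2(\R)$, so $\nu$ is a Haar measure.

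\section{Infinite ascension}

We use Furstenberg's theorem \cite{Fu}: \emph{for compact $X$, the only Borel probability measure on $S_1X$ invariant under the horocyclic flow is $\mu_L/\A(X)$.} The flow \eqref{eq:magnetic} with $b=r=1$ is conjugate to the one in \cite{Fu} by a quarter turn of the vectors, up to the direction of time.

\begin{proof}[Proof of Theorem \ref{th:infinite}]
Drop the index $n$ and put $\hbar=1/\tau$. The nonzero eigenvalues of $X$ are bounded away from zero, so $\hbar\to0$. Also $\hbar s\to0$. Every subsequence has a further subsequence with a semiclassical measure $\bar\mu$ \cite[Theorem 5.2]{Zw}, and it suffices to identify $\nu=(\phi_1)_\sharp\bar\mu$. By Lemma \ref{lem:shell} with $B=1$ and $\sigma=0$, this measure is carried by $S_1\HH$.

Since $D^\tau$ is symmetric, $\langle[\Op(a),\hbar^2D^\tau]u_\tau,u_\tau\rangle=0$ for all $a\in C_0^\infty(T^*\HH)$. By (Q2) and \eqref{eq:symbols}, it follows that $\int\{a,H_1\}\,d\bar\mu=0$. So $\nu$ is invariant under the horocyclic flow.

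To pass to $X$, we claim that for each $f\in C_0^\infty(\HH)$ and each integer $m\ge0$,
\begin{equation}\label{eq:moments}
\int_\HH f\,u_{\tau+m}\bar u_\tau\,d\A\longrightarrow\int_{S_1\HH}f(z)\,(-e^{-i\theta})^m\,d\nu .
\end{equation}
Choose $a\in C_0^\infty(T^*\HH)$ equal to $f(z)$ near $\{r_1=1\}$. Lemma \ref{lem:shell}, applied to $f-a$ and $u_{\tau+m}$, gives $fu_{\tau+m}=\Op(a)u_{\tau+m}+o_{L^2}(1)$. For fixed $l$, the operator $\hbar K_{\tau+l}$ has the symbol $k_1+l\hbar$, and $\hbar\lambda_{\tau+l}\to1$. Using \eqref{eq:up} and (Q2) $m$ times, we get
\[
\Op(a)u_{\tau+m}=\Op(ak_1^m)u_\tau+o_{L^2}(1).
\]
Since $k_1=-e^{-i\theta}$ on $\{r_1=1\}$, the claim follows.

An element $\gamma\in\Gamma$ multiplies $u_{\tau+m}\bar u_\tau$ by $j_\gamma^m$. Its differential adds $\arg\gamma'$ to $\theta$, and so multiplies $e^{-im\theta}$ by the same factor. Compare \eqref{eq:moments} for $f$ and for $(f\circ\gamma)j_\gamma^m$. The left sides coincide, by the change of variable $z\mapsto\gamma z$. Hence the $\nu$-integral of $f(z)e^{-im\theta}$ is unchanged by the action of $\gamma$. Such functions and their conjugates determine a measure on $S_1\HH$, so $\nu$ is $\Gamma$-invariant and descends to $S_1X$.

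Finally, take $m=0$ and $f$ with $\sum_{\gamma\in\Gamma}f\circ\gamma=1$ in \eqref{eq:moments}. The left side equals $1$, so $\nu$ has mass $1$ on $S_1X$. By Furstenberg's theorem, $\nu=\mu_L/\A(X)$.
\end{proof}

\end{document}
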